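\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\phi}{\varphi}

\title[Sharp bounds on the exchange energy]{Sharp bounds on the exchange energy\\ for any number of electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exchange energy of a Slater determinant with $N$ electrons and density $\rho$ is at least $-\frac32\pi^{-1/3}N^{2/3}(\int\rho^2)^{1/3}$. The constant is the one-electron constant, and it is attained for every $N$. At constant density this lowers the Lieb-Oxford constant for exchange to $1.0242$. In a second part, we prove the conjectured Lieb-Oxford bound for exchange, with its exact constant $1.0918\dots$, for all determinants whose orbitals overlap weakly. The smallness condition is independent of $N$ and of the shapes and sizes of the orbitals. The conjecture for arbitrary determinants remains open.
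\end{abstract}

\maketitle

\section{Introduction and main results}

Non-empirical density functionals are designed to obey inequalities satisfied by the exact functional. One of these is the Lieb-Oxford bound~\cite{LO} on the indirect Coulomb energy. Its constant was lowered to $1.58$ by Lewin, Lieb and Seiringer~\cite{LLS}, and very recently to below $1.4508$ by P\'alsson~\cite{Pal}. The SCAN functional~\cite{SCAN} uses a much stronger constraint on exchange. It comes from the expectation that many electrons can never have a larger exchange energy, relative to their density, than a single one.

We prove two sharp statements of this kind. Both hold for all particle numbers, and neither proof uses a computer.

\subsubsection*{\textbf{The exchange energy}}
Let $\gamma=\sum_{i=1}^N|\phi_i\rangle\langle\phi_i|$ be the density matrix of a Slater determinant, with orthonormal orbitals $\phi_i\in L^2(\R^3,\C^q)$ and density $\rho=\sum_i|\phi_i|^2$. The number $q$ of spin states is arbitrary. The exchange energy is $-X(\gamma)$, where
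$$X(\gamma):=\frac12\iint_{\R^3\times\R^3}\frac{|\gamma(x,y)|^2}{|x-y|}\,\rd x\,\rd y .$$
Throughout, $|A|$ is the Frobenius norm of a matrix, $\|A\|$ its operator norm and $\|A\|_1$ its trace norm. For a function $f$ with scalar, vector or matrix values we set
$$D(f):=\frac12\iint_{\R^3\times\R^3}\frac{\langle f(x),f(y)\rangle}{|x-y|}\,\rd x\,\rd y,$$
which is a non-negative quadratic form. For one electron, $X(\gamma)=D(\rho)$. The best constant in
\begin{equation}\label{eq:one}
D(f)\le c_1\Big(\int_{\R^3}|f|\Big)^{\frac23}\int_{\R^3}|f|^{\frac43}
\end{equation}
is $c_1\simeq1.091817$. It is attained by a compactly supported solution of the Lane-Emden equation~\cite{GBH,LO}. Perdew, Ruzsinszky, Sun and Burke~\cite{PRSB,PS} conjectured that
\begin{equation}\label{eq:conj}
X(\gamma)\le c_1\int_{\R^3}\rho^{\frac43}
\end{equation}
for every $N$. Equality holds for disjointly supported Lane-Emden orbitals of arbitrary radii.

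The inequality~\eqref{eq:conj} was proved with the constant $1.2490$ in~\cite{LLS}, and with $1.2097$ by Li~\cite{Li1}. Li~\cite{Li2} has since reached $1.091840$ by a computer-assisted argument, and has proved~\eqref{eq:conj} itself for $N=2$. We know of no earlier bound on $X(\gamma)$ in terms of $L^p$ norms of $\rho$ whose optimal constant has been identified for all $N$.

\subsubsection*{\textbf{A sharp bound for all determinants}}
Our first result, Theorem~\ref{thm:main}, is
\begin{equation}\label{eq:main}
\boxed{X(\gamma)\le\frac{3}{2\pi^{1/3}}\;N^{\frac23}\Big(\int_{\R^3}\rho^2\Big)^{\frac13}.}
\end{equation}
Equality is attained for every $N$. This is the analogue of the conjecture in which $\int\rho^{4/3}$ is replaced by $\int\rho^2$.

If $\rho$ is constant on its support, \eqref{eq:main} becomes a Lieb-Oxford bound with the constant $\frac32\pi^{-1/3}\simeq1.0242$. This should be compared with the value $1.2090$ obtained for such densities in~\cite{LLS}, with Li's general bound, and with Dirac's value $0.9305$ for the spin-polarized free gas. The bound~\eqref{eq:main} also implies~\eqref{eq:conj} whenever $\rho$ varies by at most a factor $4$ on its support (Corollary~\ref{cor:flat}).

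The proof, in Section~\ref{sec:main}, reduces~\eqref{eq:main} to a Nash inequality for matrix-valued functions of one variable. We show that this inequality holds with the scalar constant of Sz.-Nagy and Carlen-Loss~\cite{Nagy,CL}. A result of the same type, obtained by a different method, is the sharp one-dimensional Lieb-Thirring inequality of Read and Schulz~\cite{RS}.

\subsubsection*{\textbf{Weakly overlapping orbitals}}
Our second result concerns~\eqref{eq:conj} near its cases of equality, where a bound with any larger constant gives no information. One might fear that overlapping Lane-Emden orbitals bind and slightly exceed $c_1$. This is what happens for a range of Lieb-Thirring inequalities, in which two distant copies of the one-particle optimizer do better than one~\cite{FGL}.

Theorem~\ref{thm:overlap} excludes this for exchange. There is a universal $\eta_0>0$ such that
\begin{equation}\label{eq:local}
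\boxed{\max_i\sum_{j\ne i}\int_{\R^3}|\phi_i|\,|\phi_j|\le\eta_0\quad\Longrightarrow\quad X(\gamma)\le c_1\int_{\R^3}\rho^{\frac43}.}
\end{equation}
The same conclusion holds in an operator-norm ball of fixed radius around every determinant with disjointly supported orbitals. We also determine the cases of equality. This is the subject of Section~\ref{sec:overlap}.

We do not prove~\eqref{eq:conj} in full. The constant $\eta_0$ given by our argument is small. For strongly overlapping orbitals with a strongly varying density, the bound of~\cite{Li2} is still the best one in terms of $\int\rho^{4/3}$.

\section{A sharp estimate on the exchange energy}\label{sec:main}

In this section we allow mixed states. Let $0\le\gamma\le1$ have finite rank $n$ and trace $N$. Write $\gamma=\sum_{i=1}^n|\phi_i\rangle\langle\phi_i|$ with orthogonal functions $\phi_i$ of norm at most one, and introduce the $n\times n$ matrix
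\begin{equation}\label{eq:F}
F(x)_{ij}:=\langle\phi_i(x),\phi_j(x)\rangle_{\C^q}.
\end{equation}
We have $|\gamma(x,y)|^2=\Tr F(x)F(y)$, and hence
$$X(\gamma)=D(F),\qquad |F(x)|=|\gamma(x,x)|\le\rho(x)=\Tr F(x).$$
Moreover $F(x)\ge0$, and the Pauli principle reads $\int F\le1$ in the sense of matrices.

The main step is the following one-dimensional inequality.

\begin{lemma}[Matrix Nash inequality]\label{lem:Nash}
Let $g\in C^1_c(\R)$ take values in the non-negative $n\times n$ matrices, with $\int_\R g\le1$. Then, for all $L>0$,
\begin{equation}\label{eq:Nash}
\int_\R|g|^2\le\frac{L^2}{4\pi^2}\int_\R|g'|^2+\frac1L\Tr\int_\R g .
\end{equation}
\end{lemma}

\begin{proof}
We decompose $g$ into Bloch waves,
$$b_\theta(s):=\sum_{k\in\Z}e^{ik\theta}g(s+kL),\qquad\theta\in[-\pi,\pi].$$
They satisfy $b_\theta(s+L)=e^{-i\theta}b_\theta(s)$ and $b_\theta^*=b_{-\theta}$. By Parseval's identity,
\begin{equation}\label{eq:Parseval}
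\int_{-\pi}^\pi\frac{\rd\theta}{2\pi}\int_0^L|b_\theta|^2=\int_\R|g|^2,\qquad
\int_{-\pi}^\pi\frac{\rd\theta}{2\pi}\int_0^L|b_\theta'|^2=\int_\R|g'|^2 .
\end{equation}
The modulus $h_\theta:=(b_\theta^*b_\theta)^{1/2}$ is $L$-periodic, and $|h_\theta|=|b_\theta|$. We estimate its derivative and its mean.

For the derivative we use an inequality of Araki and Yamagami~\cite{AY}. Let $A,B$ be Hermitian, with eigenvalues $\alpha_i,\beta_j$ and orthonormal eigenvectors $u_i,v_j$. Then
$$\big|\sqrt{A^2}-\sqrt{B^2}\big|^2=\sum_{i,j}\big(|\alpha_i|-|\beta_j|\big)^2|\langle u_i,v_j\rangle|^2\le|A-B|^2 .$$
We apply this to the Hermitian matrix $\left(\begin{smallmatrix}0&b_\theta^*\\ b_\theta&0\end{smallmatrix}\right)$, whose modulus is $h_\theta\oplus h_{-\theta}$. It follows that $h_\theta$ is Lipschitz, with
\begin{equation}\label{eq:AY}
|h_\theta'|^2+|h_{-\theta}'|^2\le2|b_\theta'|^2\qquad\text{a.e.}
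\end{equation}

Next let $T:=\int_0^Lh_\theta\ge0$. For fixed $s$, write $h_\theta(s)=U^*b_\theta(s)$ with $U$ unitary, and put $g_k=g(s+kL)$. Then
$$\Tr\big(h_\theta(s)T\big)=\sum_ke^{ik\theta}\Tr\big(U^*g_k^{\frac12}\,g_k^{\frac12}T\big)\le\sum_k(\Tr g_k)^{\frac12}(\Tr Tg_kT)^{\frac12}.$$
We integrate over $[0,L]$ and use the Cauchy-Schwarz inequality and $\int g\le1$. This gives
$$|T|^2\le\Big(\Tr\int_\R g\Big)^{\frac12}\Big(\Tr T\Big(\int_\R g\Big)T\Big)^{\frac12}\le\Big(\Tr\int_\R g\Big)^{\frac12}|T|,$$
that is, $|T|^2\le\Tr\int g$.

Wirtinger's inequality, applied to each entry of $h_\theta$, now yields
$$\int_0^L|b_\theta|^2=\int_0^L|h_\theta|^2\le\frac{L^2}{4\pi^2}\int_0^L|h_\theta'|^2+\frac{|T|^2}L\le\frac{L^2}{4\pi^2}\int_0^L|h_\theta'|^2+\frac1L\Tr\int_\R g.$$
Averaging over $\theta$ and using~\eqref{eq:Parseval} and~\eqref{eq:AY}, we obtain~\eqref{eq:Nash}.
\end{proof}

We return to three dimensions. Assume first that $F\ge0$ is smooth and compactly supported, with $\int F\le1$ and $\Tr\int F\le N$. Its Radon transform
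$$g_\omega(s):=\int_{\{x\cdot\omega=s\}}F,\qquad\omega\in\mathbb S^2,$$
is non-negative and has the same integral as $F$. With the convention $\widehat F(k)=\int F(x)e^{-ik\cdot x}\rd x$, we have $\widehat{g_\omega}(r)=\widehat F(r\omega)$. Passing to polar coordinates gives the two classical identities
\begin{align}
D(F)&=\frac1{4\pi^2}\int_{\R^3}\frac{|\widehat F(k)|^2}{|k|^2}\,\rd k=\int_{\mathbb S^2}\frac{\rd\omega}{4\pi}\int_\R|g_\omega|^2,\label{eq:Radon1}\\
\int_{\R^3}|F|^2&=\frac1{8\pi^3}\int_{\R^3}|\widehat F(k)|^2\,\rd k=\frac1{2\pi}\int_{\mathbb S^2}\frac{\rd\omega}{4\pi}\int_\R|g_\omega'|^2 .\label{eq:Radon2}
\end{align}
Applying Lemma~\ref{lem:Nash} in each direction, we find
\begin{equation}\label{eq:linear}
D(F)\le\frac{L^2}{2\pi}\int_{\R^3}|F|^2+\frac NL .
\end{equation}

Truncation and mollification preserve the constraints on $F$, and $D$ is continuous on $L^1\cap L^2$ by~\eqref{eq:one}. Hence~\eqref{eq:linear} holds for the function~\eqref{eq:F}. It extends to $\gamma$ of infinite rank by Fatou's lemma, because the spectral truncations $\gamma_n$ have a.e.\ convergent kernels and satisfy $0\le\gamma_n(x,x)\le\gamma(x,x)$. Optimizing over $L$ gives the inequality in the next statement.

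\begin{theorem}[Sharp bound on exchange]\label{thm:main}
Let $0\le\gamma\le1$ be an operator on $L^2(\R^3,\C^q)$ with $\Tr\gamma=N<\infty$. Then
\begin{equation}\label{eq:thm}
\boxed{X(\gamma)\le\frac{3}{2\pi^{1/3}}\;N^{\frac23}\Big(\int_{\R^3}|\gamma(x,x)|^2\,\rd x\Big)^{\frac13}.}
\end{equation}
In particular, \eqref{eq:main} holds. For every integer $N\ge1$, there is equality in~\eqref{eq:main} and~\eqref{eq:thm} for the Slater determinants whose orbital densities $|\phi_i|^2$ are disjointly supported translates of
$$f(x)=\frac{\sin|x|}{4\pi^2|x|}\,\1(|x|\le\pi).$$
\end{theorem}

To check the last assertion, note that the Radon transform of $f$ is $(1+\cos s)/(2\pi)$ on $[-\pi,\pi]$. Thus $\int f=1$, and~\eqref{eq:Radon1}--\eqref{eq:Radon2} give $D(f)=3/(4\pi)$ and $\int f^2=1/(8\pi^2)$. For $N$ disjoint copies, both sides of~\eqref{eq:main} equal $3N/(4\pi)$.

For spin-unpolarized electrons, $|\gamma(x,x)|^2=\rho(x)^2/2$, so the constant in~\eqref{eq:main} is multiplied by $2^{-1/3}$. It is again attained, by doubly occupied orbitals.

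\begin{corollary}[Densities of bounded contrast]\label{cor:flat}
If $\rho$ is constant on $\{\rho>0\}$, then $X(\gamma)\le1.0242\int\rho^{4/3}$. If $\rho_0\le\rho\le4\rho_0$ on $\{\rho>0\}$ for some $\rho_0>0$, then $X(\gamma)\le1.082\int\rho^{4/3}$. In both cases~\eqref{eq:conj} holds.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, let $\lambda=(\rho/\rho_0)^{1/3}$ and let $\langle\cdot\rangle$ be the average against $\rho/N$. On $[1,1.6]$ convexity gives $\lambda^3\le5.16\,\lambda-4.16$. Therefore
$$\frac{N^2\int\rho^2}{(\int\rho^{4/3})^3}=\frac{\langle\lambda^3\rangle}{\langle\lambda\rangle^3}\le\max_{m>0}\frac{5.16\,m-4.16}{m^3}=\frac{4\,(5.16)^3}{27\,(4.16)^2}<1.177 .$$
We conclude by~\eqref{eq:main}.
\end{proof}

\begin{remark}[The role of the Pauli principle]\rm
For scalar $g$, the last term of~\eqref{eq:Nash} can be replaced by $(\int g)^2/L$. The corresponding matrix inequality, with $|\int g|^2/L$, is false.

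Indeed, take $L=2\pi$, $\nu(k)=(1-\frac65k^2)_+$ and $k_j=2\pi j/\ell$. Let $g=\chi\,\psi\psi^*$, where $\psi(s)_j=\nu(k_j)^{1/2}e^{ik_js}$ and $0\le\chi\le\1_{[0,\ell]}$ is a cutoff with transitions of unit length. Then $0\le\int g\le\ell\,\mathrm{diag}(\nu(k_j))$. As $\ell\to\infty$, the inequality would give
$$\iint\big(1-(k-k')^2\big)\nu(k)\nu(k')\,\rd k\,\rd k'\le\int\nu^2 .$$
But the ratio of the left side to the right side is $\frac{10}9\sqrt{5/6}>1$. So Lemma~\ref{lem:Nash} is not a formal consequence of the scalar inequality.\hfill$\diamond$
\end{remark}

\section{The Lieb-Oxford bound for weakly overlapping orbitals}\label{sec:overlap}

From now on $\phi_1,\dots,\phi_N$ are orthonormal, so that $\int F=1$. We write $\rho_i=|\phi_i|^2$ and denote by $W$ the off-diagonal part of $F$. For a matrix-valued function $M$ we use the norm
$$[M]:=\sup_{|a|=|b|=1}\int_{\R^3}|\langle a,M(x)b\rangle|\,\rd x,$$
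and we call $[W]$ the \emph{overlap} of the orbitals.

\begin{theorem}[Sharp Lieb-Oxford bound at small overlap]\label{thm:overlap}
There is a universal constant $\eta_0>0$ with the following property. Let $\gamma$ be a finite-rank projection with $\rho\in L^{4/3}(\R^3)$, whose range has an orthonormal basis of overlap at most $\eta_0$. Then
$$X(\gamma)\le c_1\int_{\R^3}\rho^{\frac43}.$$
Equality holds if and only if the range of $\gamma$ has an orthonormal basis of disjointly supported functions whose densities are optimizers of~\eqref{eq:one}.
\end{theorem}

By the Schur test, $[W]\le\max_i\sum_{j\ne i}\int|\phi_i||\phi_j|$, so the theorem contains~\eqref{eq:local}.

The overlap is also stable under perturbations. Regard an orthonormal family as an isometry $\Phi:\C^N\to L^2$. Two families satisfy $[F-F']\le2\|\Phi-\Phi'\|$. Taking the diagonal part is a contraction for $[\,\cdot\,]$, since it is an average of conjugations by diagonal unitaries. Hence
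\begin{equation}\label{eq:stable}
[W-W']\le4\|\Phi-\Phi'\| .
\end{equation}

\begin{corollary}
Let $\gamma_0$ be the projection on finitely many disjointly supported orbitals. Then~\eqref{eq:conj} holds for every projection $\gamma$ with $\|\gamma-\gamma_0\|\le\eta_0/8$.
\end{corollary}

\begin{proof}
Let $\Phi_0$ be the isometry of these orbitals and let $\delta=\|\gamma-\gamma_0\|$. We may assume $\eta_0<1$, so that $\gamma$ and $\gamma_0$ have the same rank. The singular values of $\gamma\Phi_0$ lie in $[1-\delta,1]$. The isometric factor $\Phi$ in its polar decomposition therefore satisfies $\|\Phi-\Phi_0\|\le2\delta$. It defines a basis of the range of $\gamma$, whose overlap is at most $8\delta$ by~\eqref{eq:stable}.
\end{proof}

The proof of Theorem~\ref{thm:overlap} needs two lemmas. We put $\cD:=D/c_1$, and $C$ denotes universal constants. The first lemma is a crude version of the argument in~\cite[Section~3]{LLS}.

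\begin{lemma}\label{lem:crude}
For every matrix-valued function $M$,
$$D(M)\le(1+2\pi)\,[M]^{\frac23}\int_{\R^3}\|M(x)\|_1^{\frac43}\,\rd x .$$
\end{lemma}

\begin{proof}
By homogeneity we may take $[M]=1$. Let $r=\|M\|_1$ and $K(x,y)=|\Tr M(x)^*M(y)|$. Then $K(x,y)\le r(x)r(y)$. The singular value decomposition of $M(x)$ gives $\int K(x,y)\,\rd y\le r(x)$. By symmetry,
$$D(M)\le\iint_{r(y)\le r(x)}\frac{K(x,y)}{|x-y|}\,\rd x\,\rd y .$$
We use the first bound on $K$ when $|x-y|\le r(x)^{-1/3}$, and the second otherwise.
\end{proof}

The second lemma is a Poincar\'e inequality around a one-particle density. What will matter is that its constant $0.3$ is below $1/3$. The use of the pair of densities $f(1\pm\psi)$ in the proof is similar to the two-electron argument of~\cite{Li2}.

\begin{lemma}\label{lem:one}
Let $f$ be a probability density with $A:=\int f^{4/3}<\infty$, and let $\Delta:=A-\cD(f)\ge0$.
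\begin{enumerate}
\item[(a)] There is a set $\Omega$ with $|\Omega|\le CA^{-3}$, $\int_{\Omega^c}f\le3\Delta/A$ and $\cD(f\1_{\Omega^c})\le\Delta$.
\item[(b)] If $w:\R^3\to\C^N$ satisfies $|w|\le\beta f$, then
$$\cD(w)\le0.3\int f^{-\frac23}|w|^2+C\beta^2\Delta+CA\Big|\int w\Big|^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
After a dilation we may assume $A=1$.

(a) Let $v=c_1^{-1}f*|x|^{-1}$ and $\Omega=\{v\ge\frac13\}$. Since $\int_Ev\le C|E|^{2/3}$ for every set $E$, we have $|\Omega|\le C$. With $\mu=\int_{\Omega^c}f$, the inequality~\eqref{eq:one} gives
$$1-\Delta\le\cD(f\1_\Omega)+\int_{\Omega^c}fv\le(1-\mu)^{\frac23}+\frac\mu3\le1-\frac\mu3 .$$
Thus $\mu\le3\Delta$, and $\cD(f\1_{\Omega^c})\le\frac12\int_{\Omega^c}fv\le\Delta$.

(b) Since $\cD(w)\le\beta^2$, we may assume that $\Delta$ is smaller than a universal constant $\Delta_0$, chosen below.

The even binomial coefficients $\binom{4/3}{2k}$ are positive. For $|\psi|\le1$ this implies
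$$\tfrac12(1+\psi)^{\frac43}+\tfrac12(1-\psi)^{\frac43}\le1+(2^{\frac13}-1)\psi^2\le1+0.26\,\psi^2 .$$
Let $\psi$ be a real function with $|\psi|\le1$ and $\int f\psi=0$. Applying~\eqref{eq:one} to $f(1\pm\psi)$ and averaging, we get
\begin{equation}\label{eq:pm}
\cD(f\psi)\le0.26\int f^{\frac43}\psi^2+\Delta .
\end{equation}

Now let $u$ be real, bounded and supported in $\Omega$, with $\int f^{4/3}u^2=1$. For $R\ge1$ put $E=\{|u|>R\}$. Then $\int_E|fu|^{4/3}\le R^{-2/3}$. H\"older's inequality on $\Omega$ gives $\int_E|fu|\le CR^{-1/2}$, and so $\cD(fu\1_E)\le C/R$ by~\eqref{eq:one}. The number $m=\int_{E^c}fu$ satisfies $|m|\le R$ and $|m|\le|\int fu|+CR^{-1/2}$. We write
$$fu=fu\1_E+mf+2Rf\psi,\qquad\psi:=\frac{u\1_{E^c}-m}{2R},$$
and apply~\eqref{eq:pm} to the last term. This gives
$$\cD(fu)^{\frac12}\le\sqrt{0.26}+2R\sqrt\Delta+CR^{-\frac12}+C\Big|\int fu\Big| .$$
We fix $R$ large and then $\Delta_0$ small, so that the first three terms add up to at most $0.52$.

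By homogeneity, this estimate applies to each real component of $w\1_\Omega$. Minkowski's inequality then yields
$$\cD(w\1_\Omega)^{\frac12}\le0.52\Big(\int f^{-\frac23}|w|^2\Big)^{\frac12}+C\Big|\int_\Omega w\Big| .$$
By (a), $|\int_{\Omega^c}w|\le3\beta\Delta$ and $\cD(w\1_{\Omega^c})\le\beta^2\Delta$. Since $0.52^2<0.3$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $t>0$ be a small universal number, to be fixed at the end. We assume that $[W]\le\eta$, where $\eta>0$ is sufficiently small in terms of $t$. Define the disjoint cells and the index set
$$Q_i:=\{\rho_i>(1-t)\rho\},\qquad I:=\Big\{i:\int_{Q_i^c}\rho_i\le t^3\Big\}.$$
These will not be modified when we change the basis. Let $e_i$ be the canonical basis of $\C^N$, and let $P_i$ be the projection on $e_i$. We decompose
$$W=W_1+W_1^*+W_2,\qquad W_1:=\sum_{i\in I}\1_{Q_i}WP_i .$$
The function $W_1$ is the average of $\big(\sum_{i\in I}\sigma_i\1_{Q_i}\big)W\big(\sum_{i\in I}\sigma_iP_i\big)$ over independent signs $\sigma_i$. Hence $[W_1]\le[W]$ and $[W_2]\le3[W]$.

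\medskip\noindent\textbf{Step 1: choice of the basis.}
We construct a unitary $U$ with $\|U-1\|\le C\eta$ such that, after $F$ is replaced by $U^*FU$, we have for all $i\in I$
\begin{equation}\label{eq:balanced}
\int_{Q_i}F_{ji}=\int_{Q_j}F_{ji}\quad\text{if }j\in I,\qquad\int_{Q_i}F_{ji}=0\quad\text{if }j\notin I .
\end{equation}
We may assume $I\neq\emptyset$. Let $B_i=\int_{Q_i}F\ge0$, so that $\sum_iB_i\le1$. Let $J:\C^I\to\C^N$ be the inclusion.

Consider a matrix $V$ with $\|V-J\|\le\kappa\le\frac14$. Write its columns as $v_i=\alpha_ie_i+v_i'$ with $v_i'\perp e_i$, and put $\omega_i=|\alpha_i|/\alpha_i$. Let $T(V)$ be the matrix with columns
$$\omega_iB_iv_i=|\alpha_i|\Big(\int_{Q_i}\rho_i\Big)e_i+|\alpha_i|\Big(\int W_1\Big)e_i+\omega_iB_iv_i',\qquad i\in I.$$
The first terms form a matrix $J\Lambda$, where $\Lambda$ is diagonal and $\frac12\le\Lambda\le\frac54$. The second terms form a matrix of norm at most $2\eta$. For the third terms, note that $\langle v_i',B_iv_i'\rangle\le\kappa^2\int_{Q_i}(\rho-\rho_i)\le2t\kappa^2$. For unit vectors $a,b$ we therefore have
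$$\Big|\sum_ib_i\omega_i\langle a,B_iv_i'\rangle\Big|\le\Big(\sum_i\langle a,B_ia\rangle\Big)^{\frac12}\Big(\sum_i|b_i|^2\langle v_i',B_iv_i'\rangle\Big)^{\frac12}\le\kappa\sqrt{2t}.$$

The map $\Pi(T)=T(T^*T)^{-1/2}$ is Lipschitz in operator norm on the matrices with singular values in $[\frac14,2]$. The constant is independent of the dimension, as one sees from $S^{-1/2}=\frac2\pi\int_0^\infty(S+s^2)^{-1}\rd s$. Since $\Pi(J\Lambda)=J$, we obtain
$$\|\Pi(T(V))-J\|\le C_0(\eta+\kappa\sqrt t)$$
with $C_0$ universal. The right side is at most $\kappa$ if $C_0\sqrt t\le\frac12$ and $\kappa=2C_0\eta$.

Brouwer's theorem now provides a fixed point $V=\Pi(T(V))$. It is an isometry, and $T(V)=VH$ with $H$ positive definite. From $H_{ii}=\omega_i\langle v_i,B_iv_i\rangle$ we get $\omega_i=1$. The identity $H=H^*$ then reads $\langle v_j,B_iv_i\rangle=\langle v_j,B_jv_i\rangle$, and each $B_iv_i$ lies in the range of $V$. Thus~\eqref{eq:balanced} holds for any unitary $U$ extending $V$. For the remaining columns we take $\Pi((1-VV^*)J')$, where $J'$ is the inclusion of $\C^{I^c}$. Since $\|V^*J'\|\le\kappa$, this gives $\|U-1\|\le3\kappa$.

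From now on, all notation refers to the new basis. Each orbital has changed by at most $3\kappa$ in $L^2$, and by at most $3\kappa\sqrt\rho$ pointwise. By~\eqref{eq:stable}, $[W]\le C\eta$. Put $p_i=\rho_i/\rho$, with $p_i=0$ where $\rho=0$. For $\eta$ small enough,
\begin{equation}\label{eq:cells}
\begin{gathered}
p_i\ge1-2t\ \text{ on }Q_i,\qquad p_i\le1-\frac t2\ \text{ on }Q_i^c,\\
\int_{Q_i^c}\rho_i\le2t^3\ \text{ for }i\in I,\qquad\int_{Q_i^c}\rho_i\ge\frac{t^3}2\ \text{ for }i\notin I .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 2: the gain from the diagonal.}
Let $A_i,\Delta_i,\Omega_i$ be associated with $\rho_i$ as in Lemma~\ref{lem:one}, and set
$$\cG:=\int\rho^{\frac43}-\sum_i\cD(\rho_i)=\sum_i\Delta_i+\int\rho^{\frac43}\Big(1-\sum_ip_i^{\frac43}\Big)\ge0 .$$
Since $\cD(F)=\sum_i\cD(\rho_i)+\cD(W)$, we have
\begin{equation}\label{eq:identity}
\frac{X(\gamma)}{c_1}=\int\rho^{\frac43}-\cG+\cD(W).
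\end{equation}
We will show that $\cD(W)\le0.95\,\cG$.

Put $d_i:=\int\rho^{4/3}p_i(1-p_i)$. The inequality $1-p^{1/3}\ge(1-p)/3$ and~\eqref{eq:cells} give
\begin{equation}\label{eq:budget}
\sum_i(\Delta_i+d_i)\le3\cG,\qquad\int_{Q_i^c}\rho_i^{\frac43}\le\int_{Q_i^c}\rho^{\frac13}\rho_i\le\frac{2d_i}t .
\end{equation}

\medskip\noindent\textbf{Step 3: estimate on $W_1$.}
The non-zero columns of $W_1$ are $w_i=\1_{Q_i}We_i$ with $i\in I$. We first bound their integrals. By~\eqref{eq:balanced}, the components of $\int w_i$ outside $I\setminus\{i\}$ vanish. For $j\in I\setminus\{i\}$, the relation $\int F_{ji}=0$ and~\eqref{eq:balanced} give
$$2\int_{Q_i}F_{ji}=-\int_{Q_i^c\cap Q_j^c}F_{ji}.$$
For a unit vector $a$ supported in $I\setminus\{i\}$, it follows that
$$2\Big|\Big\langle a,\int w_i\Big\rangle\Big|\le\int_{Q_i^c}|\chi|\,|\phi_i|,\qquad\chi:=\sum_ja_j\1_{Q_j^c}\phi_j .$$
We have $|\chi|^2\le\rho$ and, for $\eta$ small,
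$$\int|\chi|^2=\sum_j|a_j|^2\int_{Q_j^c}\rho_j+\int\langle a,W_2a\rangle\le3t^3 .$$
By Lemma~\ref{lem:one}(a), $\int_{\Omega_i^c}|\chi||\phi_i|\le C(t^3\Delta_i/A_i)^{1/2}$. On the rest of $Q_i^c$ we use $\rho^{-1/3}|\chi|^2\le|\chi|^{4/3}$, H\"older's inequality and~\eqref{eq:budget}:
$$\Big(\int_{\Omega_i\setminus Q_i}|\chi||\phi_i|\Big)^2\le\int_{Q_i^c}\rho^{\frac13}\rho_i\int_{\Omega_i}|\chi|^{\frac43}\le\frac{2d_i}t\,(3t^3)^{\frac23}|\Omega_i|^{\frac13}\le\frac{Ct\,d_i}{A_i}.$$
Altogether,
$$A_i\Big|\int w_i\Big|^2\le Ct(\Delta_i+d_i).$$

On $Q_i$ we have $|w_i|^2\le\rho_i(\rho-\rho_i)\le3t\rho_i^2$. Lemma~\ref{lem:one}(b) therefore gives
$$\cD(w_i)\le0.3\int_{Q_i}\rho^{\frac43}(1-p_i)+Ct(\Delta_i+d_i).$$
On $Q_i$ the number $s=1-p_i$ is at most $2t$. For $t$ small this implies
$$1-\sum_jp_j^{\frac43}\ge1-(1-s)^{\frac43}-s^{\frac43}\ge1.3\,s .$$
Summing over $i\in I$ and using~\eqref{eq:budget}, we arrive at
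\begin{equation}\label{eq:W1}
\cD(W_1)=\sum_{i\in I}\cD(w_i)\le\Big(\frac3{13}+Ct\Big)\cG .
\end{equation}

\medskip\noindent\textbf{Step 4: estimate on $W_2$.}
The off-diagonal part of a non-negative matrix has trace norm at most twice the trace of that matrix. We use this in three regions.

On $Q_i$ with $i\in I$, the matrix $W_2$ is the off-diagonal part of $(1-P_i)F(1-P_i)$. Hence $\|W_2\|_1\le2(\rho-\rho_i)$ there, and $\int_{Q_i}\|W_2\|_1^{4/3}\le Cd_i$.

Everywhere else $\|W_2\|_1\le2\rho$. Outside all the cells, \eqref{eq:cells} gives $\sum_ip_i(1-p_i)\ge t/2$ wherever $\rho>0$. The integral of $\rho^{4/3}$ over this region is thus at most $(2/t)\sum_id_i$.

Finally, for $i\notin I$ we have $\int_{Q_i}\rho^{4/3}\le2A_i$. By~\eqref{eq:cells}, Lemma~\ref{lem:one}(a), H\"older's inequality and~\eqref{eq:budget},
$$\frac{t^3}2\le\int_{Q_i^c}\rho_i\le\frac{3\Delta_i}{A_i}+C\Big(\frac{d_i}{tA_i}\Big)^{\frac34}.$$
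This implies $A_i\le Ct^{-5}(\Delta_i+d_i)$.

Adding the three contributions gives $\int\|W_2\|_1^{4/3}\le Ct^{-5}\cG$. Since $[W_2]\le C\eta$, Lemma~\ref{lem:crude} yields
\begin{equation}\label{eq:W2}
\cD(W_2)\le C\eta^{\frac23}t^{-5}\,\cG .
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.}
By~\eqref{eq:W1} and~\eqref{eq:W2},
$$\cD(W)^{\frac12}\le2\cD(W_1)^{\frac12}+\cD(W_2)^{\frac12}\le\Big(\Big(\frac{12}{13}+Ct\Big)^{\frac12}+C\eta^{\frac13}t^{-\frac52}\Big)\cG^{\frac12}.$$
We fix $t$ and then $\eta=\eta_0$ so that $\cD(W)\le0.95\,\cG$. From~\eqref{eq:identity} we obtain
$$X(\gamma)\le c_1\int_{\R^3}\rho^{\frac43}-\frac{c_1}{20}\,\cG .$$
This proves the inequality. Equality forces $\cG=0$, which means that the $\rho_i$ have disjoint supports and that each of them is optimal in~\eqref{eq:one}. Conversely, such orbitals give $X(\gamma)=\sum_iD(\rho_i)=c_1\int\rho^{4/3}$.
\end{proof}

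\end{document}
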